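\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumitem, tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\ddim}{\underline{dim}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A uniform proof of the total stability criterion for Dynkin quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diaz, Gilbert and Kinser proved that a stability function $\mu$ on a Dynkin quiver, in the sense of Rudakov, makes all indecomposables stable as soon as it increases along the almost split sequences with indecomposable middle term. We give a short proof which covers all Dynkin types, orientations and base fields at once. Each irreducible morphism determines a triangle inscribed in the polygon formed by the $\tau$-orbit of a leaf, and the hypothesis on $\mu$ acts as a convexity condition on that polygon.
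\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Motivation and context}
A stability function in the sense of Rudakov \cite{Rudakov, BST} assigns to each nonzero representation of a quiver a slope in some totally ordered set, subject only to the see-saw property (Definition \ref{def:stability}). It is \emph{totally stable} when all indecomposable representations are stable.

Reineke \cite{Reineke} conjectured that every Dynkin quiver has a totally stable slope function of a particular linear form. This is true in type $\mathbb{A}$ \cite{HH, Kinser} and false in general \cite{Marczinzik}, but it becomes true if arbitrary central charges are allowed \cite{CQZ}. These questions lead to the problem of recognizing total stability from a short list of inequalities. Following Kinser's work in type $\mathbb{A}$ \cite{Kinser}, Diaz, Gilbert and Kinser \cite{DGK} solved this problem for all Dynkin quivers and all stability functions.

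\subsection{Results}
We give a new proof of their theorem. The base field is arbitrary, and $\tau$ denotes the Auslander-Reiten translation.

\begin{theorem}[Diaz--Gilbert--Kinser]\label{thm:main}
Let $\mu$ be a stability function on a Dynkin quiver $Q$, with values in any totally ordered set. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every indecomposable representation of $Q$ is $\mu$-stable.
\item Every almost split sequence $0\to \tau V\to E\to V\to 0$ with indecomposable middle term $E$ satisfies $\mu(\tau V)<\mu(V)$.
\end{enumerate}
\end{theorem}

The task is to deduce from (b) that $\mu(X)<\mu(Y)$ for each arrow $X\to Y$ of the Auslander-Reiten quiver. In \cite{DGK} this is done separately in types $\mathbb{D}$, $\mathbb{A}$ and $\mathbb{E}$, by successive inductions over regions of that quiver, with additional cokernel computations for $\mathbb{E}_6$, $\mathbb{E}_7$ and $\mathbb{E}_8$.

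Here one argument handles every arrow, independently of the other arrows. In the Grothendieck group, the classes along a $\tau$-orbit of the derived category are the sides of a closed polygon. The mesh relations show that $X$ and $Y$ are chords joining one vertex of such a polygon to the two ends of one side, where the orbit belongs to a leaf of $Q$ (Lemma \ref{lem:chords}). Condition (b) makes this polygon convex in a suitable sense (Lemma \ref{lem:convex}), and the inequality follows.

The only background needed beyond that of \cite{DGK} is the standard description of the derived category of $Q$, stated in \S\ref{sec:AR}. No computation in a particular type or orientation is required, and every statement about stability that we use is proved below.

\begin{remark}\label{rem:credit}
Several ingredients come from earlier work. The reduction to arrows (Lemma \ref{lem:arrows}) and the term ``border'' are from \cite{DGK}, and the induction in Lemma \ref{lem:chords} is a numerical version of the ladders used there. That kernels of irreducible maps tend to lie on the border goes back to Brenner and Krause; see \cite{Krause}. The polygons attached to $\tau$-orbits, their diagonals, and the link between convexity and total stability are due to Qiu and Zhang \cite{QZ}, who used them to classify total Bridgeland stability conditions type by type; see also \cite{BGMS, CQZ}. Lemma \ref{lem:dim}, with the argument given here, is due to Li and Qu \cite[\S3.2]{LQ}.

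What we add is to test each arrow in the polygon of its own arm of the Dynkin diagram, and to express convexity by a pattern of signs which makes sense without a central charge.
\end{remark}

\section{Background and notation}\label{sec:background}

\subsection{Quiver representations}
Throughout, $Q$ is a Dynkin quiver with vertex set $Q_0$ and Coxeter number $h$, and $\rep(Q)$ is its category of finite dimensional representations. General references are \cite{ARS, Happel}. The indecomposable projective and injective at a vertex $x$ are $P_x$ and $I_x$. The dimension vectors $\ddim V$ of nonzero representations form the set
\[
K^+=\ZZ_{\geq 0}^{Q_0}\setminus\{0\},\qquad\text{and we put}\qquad K^\pm=K^+\cup(-K^+).
\]

An \emph{arm} of $Q$ is a path $x_1 - x_2 - \cdots - x_r$ of distinct vertices in the underlying graph such that $x_1$ is a leaf and each of $x_2,\dotsc,x_{r-1}$ has exactly two neighbors. A Dynkin diagram is a tree with at most one branch point, so each of its edges lies on an arm.

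\subsection{Stability}\label{sec:stability}

\begin{definition}\label{def:stability}
A \emph{stability function} on $Q$ is a map $\mu$ from the isomorphism classes of nonzero representations to a totally ordered set $\cP$ with the \emph{see-saw property}: whenever $0\to A\to B\to C\to 0$ is exact with nonzero terms, the sequence $\mu(A),\mu(B),\mu(C)$ is strictly increasing, strictly decreasing, or constant. A nonzero representation $V$ is \emph{$\mu$-stable} if each subrepresentation $W\neq 0,V$ has $\mu(W)<\mu(V)$.
\end{definition}

We fix a stability function $\mu$ from now on. Although it need not come from a central charge, it is a numerical invariant.

\begin{lemma}[Li--Qu]\label{lem:dim}
The slope $\mu(V)$ depends only on $\ddim V$.
\end{lemma}
\begin{proof}
Let $0\to A\to V\to C\to 0$ be exact with nonzero terms, and put $S=A\oplus C$. Taking the direct sum with $0\to C\to S\to A\to 0$ gives an exact sequence
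\[
0\to S\to V\oplus S\to S\to 0,
\]
so $\mu(V\oplus S)=\mu(S)$. The see-saw property for $0\to V\to V\oplus S\to S\to 0$ now gives $\mu(V)=\mu(S)$.

If $V$ is not semisimple, take $A$ to be a proper nonzero subrepresentation of an indecomposable summand of $V$. Then $S$ has the same slope and dimension vector as $V$, and more indecomposable summands. Repeating this, we reach the unique semisimple representation of dimension vector $\ddim V$.
\end{proof}

Thus we may regard $\mu$ as a function on $K^+$. Using split sequences, the see-saw property holds for $\mu(d),\mu(d+e),\mu(e)$, for all $d,e\in K^+$.

\begin{definition}\label{def:sign}
Let $q\in\cP$. For $d\in K^+$, let $\sgn_q(d)$ be $-1$, $0$ or $+1$ according as $\mu(d)<q$, $\mu(d)=q$ or $\mu(d)>q$. Extend this to $K^\pm$ by $\sgn_q(-d)=-\sgn_q(d)$.
\end{definition}

\begin{lemma}\label{lem:sum}
Suppose that $v=v_1+\dotsb+v_r$ with $v,v_1,\dotsc,v_r\in K^\pm$. If $\sgn_q(v_i)=-1$ for all $i$, then $\sgn_q(v)=-1$.
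\end{lemma}
\begin{proof}
Note that $r\geq 1$ since $v\neq 0$. If the conclusion fails, then $\sgn_q(-v)\leq 0$. In the relation $(-v)+v_1+\dotsb+v_r=0$, move the terms lying in $-K^+$ to the right. This gives an equation
\[
d_1+\dotsb+d_s=e_1+\dotsb+e_t,\qquad d_i,e_j\in K^+,\qquad \mu(d_i)\leq q\leq \mu(e_j),
\]
where at least one of the inequalities is strict. Both sides are nonempty, because a nonempty sum of elements of $K^+$ is nonzero. By repeated use of the see-saw property, their common value $d$ satisfies $\mu(d)\leq q\leq\mu(d)$ with at least one inequality strict, a contradiction.
\end{proof}

\subsection{Auslander-Reiten quivers}\label{sec:AR}
Let $\cD$ be the bounded derived category of $\rep(Q)$, and write $\AR(Q)$ and $\AR(\cD)$ for the Auslander-Reiten quivers of $\rep(Q)$ and $\cD$. We use the following standard facts. See \cite[\S\S I.4--I.5]{Happel} for the first three, and \cite[\S6.5]{Gabriel} or \cite[\S4]{MY} for the last.

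\begin{enumerate}[label=\textup{(D\arabic*)}]
\item\label{D1} Each indecomposable object of $\cD$ has the form $V[n]$ for a unique indecomposable representation $V$ and a unique $n\in\ZZ$. Its class in $K_0(\cD)=\ZZ^{Q_0}$ is $(-1)^n\ddim V\in K^\pm$. We write $[Z]$ for the class of an object $Z$.

\item\label{D2} The category $\cD$ has almost split triangles. These include the almost split sequences of $\rep(Q)$, and $\AR(Q)$ is a subquiver of $\AR(\cD)$. The translation $\tau$ is a triangle autoequivalence of $\cD$, so it acts on $K_0(\cD)$. It is the usual translation on nonprojective indecomposable representations, while $\tau P_x\simeq I_x[-1]$.

\item\label{D3} We have $\AR(\cD)\simeq\ZZ Q^{\mathrm{op}}$. Thus the $\tau$-orbits, which we call \emph{rows}, are indexed by $Q_0$, and there is an arrow $X\to Y$ exactly when there is an arrow $\tau Y\to X$. An object $Z$ in row $x$ receives one arrow $E_y\to Z$ from row $y$ for each neighbor $y$ of $x$, and no others. The almost split triangle ending at $Z$ has middle term $\bigoplus_y E_y$, which gives the \emph{mesh relation} $[\tau Z]+[Z]=\sum_y[E_y]$.

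\item\label{D4} For each indecomposable $Z$ we have $\tau^hZ\simeq Z[-2]$.
\end{enumerate}

These hold over any field. For \ref{D4}, note that by \ref{D2} it is a statement about the $\tau$-orbits in $\AR(Q)$, and these are determined by the Coxeter transformation independently of the field.

As observed in \cite[Proposition 3.2]{QZ}, the classes along a row close up to a polygon with $h$ sides:
\begin{equation}\label{eq:closed}
[Z]+[\tau Z]+\dotsb+[\tau^{h-1}Z]=0.
\end{equation}
Indeed, the left side $s$ is fixed by $\tau$ because of \ref{D4}. The Euler form satisfies $\langle u,v\rangle=-\langle v,\tau u\rangle$, so $\langle s,s\rangle=0$. Since this form is positive definite in Dynkin type, $s=0$.

\begin{definition}
An indecomposable object of $\cD$ is a \emph{border object} if the almost split triangle ending at it has indecomposable middle term, or equivalently, if it lies in the row of a leaf.
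\end{definition}

Border objects are preserved by $\tau^{\pm1}$ and by shifts, since these functors induce automorphisms of $\AR(\cD)$.

\subsection{Stability and Auslander-Reiten quivers}
The following reduction is also the first step in \cite{DGK}.

\begin{lemma}\label{lem:arrows}
If $\mu(X)<\mu(Y)$ for every arrow $X\to Y$ of $\AR(Q)$, then every indecomposable representation is $\mu$-stable.
\end{lemma}
\begin{proof}
Let $W$ be a proper nonzero subrepresentation of an indecomposable $V$, and let $W'$ be an indecomposable summand of $W$ of largest slope. Then $\mu(W)\leq\mu(W')$ by the see-saw property. In finite representation type, every nonzero nonisomorphism between indecomposables is a sum of composites of irreducible morphisms between indecomposables \cite[\S V.7]{ARS}. Hence $\AR(Q)$ contains a path of positive length from $W'$ to $V$, and so $\mu(W')<\mu(V)$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

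We first place each arrow in the polygon of a border object, as in Figure \ref{fig:polygon}. This step does not involve $\mu$.

\begin{lemma}\label{lem:chords}
For each arrow $X\to Y$ of $\AR(\cD)$ there are a border object $C$ and an integer $0\leq k<h$ such that
\begin{equation}\label{eq:chords}
[X]=\sum_{i=1}^{k}[\tau^iC]\qquad\text{and}\qquad [Y]=[C]+[X].
\end{equation}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\foreach \n in {0,...,7} {\coordinate (p\n) at ({292.5-45*\n}:1.8);}
\draw[->,very thick] (p1)--(p0) node[midway,below]{$C$};
\draw[->] (p2)--(p1) node[midway,below left]{$\tau C$};
\draw[dotted,thick] (p3)--(p2);
\draw[->] (p4)--(p3) node[midway,above left]{$\tau^kC$};
\draw[->] (p5)--(p4) node[midway,above]{$\tau^{k+1}C$};
\draw[dotted,thick] (p7)--(p6)--(p5);
\draw[->] (p0)--(p7) node[midway,below right]{$\tau^{h-1}C$};
\draw[->,very thick] (p4)--(p1) node[midway,left]{$X$};
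\draw[->,very thick] (p4)--(p0) node[midway,right]{$Y$};
\end{tikzpicture}
\caption{A schematic picture of the relations \eqref{eq:closed} and \eqref{eq:chords} in $K_0(\cD)$}
\label{fig:polygon}
\end{figure}

\begin{proof}
It is enough to find any $k\geq 0$, since \eqref{eq:closed} lets us reduce $k$ modulo $h$. The rows of $X$ and $Y$ are the ends of an edge of $Q$. Choose an arm containing this edge, and number its rows $1,\dotsc,r$ starting from the leaf.

Suppose first that $X$ is in row $j$ and $Y$ is in row $j+1$. We prove \eqref{eq:chords} with $k=j$ by induction on $j$. If $j=1$, take $C=\tau^{-1}X$; the mesh relation at $C$ reads $[X]+[C]=[Y]$. If $j>1$, exactly two arrows end at $X$, namely $\tau Y\to X$ and an arrow $X'\to X$ from row $j-1$. Let $B$ be the border object which induction provides for $X'\to X$. Then $[X]=\sum_{i=0}^{j-1}[\tau^iB]$, and the mesh relation at $X$ gives
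\[
[\tau Y]-[\tau X]=[X]-[X']=[B].
\]
So $C=\tau^{-1}B$ satisfies \eqref{eq:chords}.

Now suppose that $X$ is in row $j+1$ and $Y$ is in row $j$. The previous case applies to $\tau Y\to X$ and yields a border object $B$ with
\[
[X]=\sum_{i=0}^{j}[\tau^iB]\qquad\text{and}\qquad [Y]=\sum_{i=0}^{j-1}[\tau^iB].
\]
Put $C=(\tau^jB)[1]$, so that $[Y]=[C]+[X]$. Choosing $k\geq0$ with $j+k+1$ divisible by $h$, we get from \eqref{eq:closed} that $[X]=-\sum_{i=j+1}^{j+k}[\tau^iB]=\sum_{i=1}^{k}[\tau^iC]$.
\end{proof}

Walking around a convex polygon from one of its sides, one first moves away from the line through that side and then moves back towards it. The next lemma is the analogous statement for $\mu$. It is the only place where condition (b) is used.

\begin{lemma}\label{lem:convex}
Assume condition \textup{(b)} of Theorem \ref{thm:main}. Let $M$ be a representation which is a border object, and put $q=\mu(M)$. Then the sequence
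\[
\sgn_q[\tau M],\ \sgn_q[\tau^2M],\ \dotsc,\ \sgn_q[\tau^{h-1}M]
\]
consists of a string of $-1$'s, then at most one $0$, then a string of $+1$'s (either string may be empty).
\end{lemma}
\begin{proof}
For $0\leq i\leq h$ write $\tau^iM=M_i[-n_i]$ with $M_i$ a representation. Each $M_i$ is a border object. If $M_i$ is projective, then $n_{i+1}=n_i+1$ by \ref{D2}. Otherwise $n_{i+1}=n_i$ and $M_{i+1}=\tau M_i$, so (b) gives $\mu(M_{i+1})<\mu(M_i)$.

By \ref{D4} we have $n_h=2$ and $M_h=M=M_0$. So the indices $0,\dotsc,h$ fall into three consecutive blocks, on which $n_i$ equals $0$, $1$ and $2$, and $\mu(M_i)$ strictly decreases within each block.
\begin{itemize}
\item In the first block $[\tau^iM]=\ddim M_i$ and the slopes start at $q$. So the sign is $-1$ for $i>0$.
\item In the second block $[\tau^iM]=-\ddim M_i$. So the sign is $-1$ as long as $\mu(M_i)>q$, then $0$ at most once, and $+1$ afterwards.
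\item In the third block $[\tau^iM]=\ddim M_i$ and the slopes end at $q$. So the sign is $+1$ for $i<h$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (a) holds, then the middle term $E$ of a sequence as in (b) is stable. Hence $\mu(\tau V)<\mu(E)$, and $\mu(\tau V)<\mu(V)$ by the see-saw property.

Assume (b). By Lemma \ref{lem:arrows} it suffices to prove $\mu(X)<\mu(Y)$ for each arrow $X\to Y$ of $\AR(Q)$. Take $C$ and $k$ from Lemma \ref{lem:chords}, noting that $k\geq 1$ because $[X]\neq 0$. Write $C=M[n]$ with $M$ a representation, and put
\[
\varepsilon=(-1)^n,\qquad q=\mu(M),\qquad v_i=[\tau^iM].
\]
By \eqref{eq:chords} and \eqref{eq:closed},
\[
\varepsilon\ddim X=v_1+\dotsb+v_k,\qquad \varepsilon\ddim Y=(-v_{k+1})+\dotsb+(-v_{h-1}).
\]
By Lemma \ref{lem:convex}, in one of these two sums every term has sign $-1$: the first if $\sgn_q(v_k)=-1$, and the second otherwise. Lemma \ref{lem:sum} therefore gives
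\[
\sgn_q(\varepsilon\ddim X)=-1\qquad\text{or}\qquad\sgn_q(\varepsilon\ddim Y)=-1.
\]
If $\varepsilon=1$, then $\ddim Y=\ddim X+\ddim M$, and one of $\mu(X),\mu(Y)$ is less than $\mu(M)$. The see-saw property forces $\mu(X)<\mu(Y)<\mu(M)$.

If $\varepsilon=-1$, then $\ddim X=\ddim M+\ddim Y$, and one of $\mu(X),\mu(Y)$ is greater than $\mu(M)$. The see-saw property forces $\mu(M)<\mu(X)<\mu(Y)$.
\end{proof}

\end{document}
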